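\documentclass[twoside,12pt]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
\LARGE\bf Nearly optimal criteria of genuine multipartite entanglement from correlation tensors and spectra
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{15.5cm}
\parindent 20pt\footnotesize
We detect genuine multipartite entanglement by comparing the largest eigenvalues of a state with a norm of its leading eigenvector. The norm is built from trace norms of blocks of the correlation tensor. The criterion has a converse: for every tripartite pure state, in any local dimension, it determines the critical amount of white noise up to the factor $13/2$. For tri-qubit states we estimate the norm in closed form. For Haar-random states of three qudits the criterion is asymptotically exact, and the critical visibility is $(3+o(1))/d^2$. In contrast, convex criteria that are invariant under rotations of the local Bloch bases detect no noisy pure state below the visibility $1/(\sqrt2d+7)$. The criterion and its converse extend to any number of parties.
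\end{minipage}
\end{center}

\begin{center}
\begin{minipage}{15.5cm}
{\bf Keywords:} Genuine multipartite entanglement, Correlation tensor, White noise
\end{minipage}
\end{center}

\section{Introduction}
Entanglement is a basic resource of quantum information processing. A state is genuinely multipartite entangled (GME) when it cannot be prepared by mixing states that are separable under various bipartitions. Since every preparation is noisy, one wants to know how much noise this property survives.

For two parties and white noise, Vidal and Tarrach \cite{VT} answered the question for all pure states. For three parties many sufficient conditions are available, including fidelity witnesses \cite{Bou}, inequalities between matrix elements \cite{GS,HMGH}, and witnesses assembled from bipartite ones \cite{HS,Lan,Xu}. Norms of correlation tensors were applied to GME in \cite{dVH,Li,JZ}. Recent developments of this method use the operator Schmidt decomposition \cite{OSD} and enlarged realignment matrices \cite{Xie}. A given state of small dimension can also be tested by the semidefinite program for PPT mixtures \cite{JMG}, or by numerically optimized witnesses \cite{Zhu}. Matching biseparable decompositions have been found for special states, such as the GHZ state, the tri-qubit W state and small graph states \cite{GS,JMG,Graph}. To our knowledge, none of these criteria was known to come within a dimension-independent factor of the true threshold for all pure states.

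In this paper we give a criterion with this property. Our starting point is the work of Jing and Zhang \cite{JZ}, who proposed to combine the Schmidt decomposition with the trace norm of one unfolding of the correlation tensor. Their bound needs a correction, because it holds only under the bipartition that defines the unfolding. Our idea is to split the leading eigenvector of the state among the bipartitions, and to measure each piece by the unfolding that belongs to it. Every such splitting also produces a biseparable state, and this gives the converse. We then find the asymptotically exact threshold of a random state. On these states our criterion improves the visibility required in \cite{dVH,Li,OSD,Xie} by a factor of order $d$.

Sec. 2 treats tri-qubit states. Sec. 3 contains the criterion for $d\otimes d\otimes d$ systems, its converse and the comparison with earlier criteria. Random states are studied in Sec. 4 and $n$-partite states in Sec. 5. We conclude in Sec. 6.

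\section{GME for tri-qubit quantum states}
We first fix notation for $\mathbb C^d\otimes\mathbb C^d\otimes\mathbb C^d$ with any $d\ge2$. Write $[\phi]=|\phi\rangle\langle\phi|$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix, $\|\cdot\|_2$ the Hilbert--Schmidt norm, and $\|\cdot\|_{tr}$ the trace norm. The {\it cut} $j$ separates party $j$ from the other two. A positive operator is {\it biseparable} if it equals $\sigma_1+\sigma_2+\sigma_3$ with $\sigma_j$ separable under the cut $j$, and it is GME otherwise. It is a {\it PPT mixture} if it has such a decomposition with $\sigma_j\geq0$ of positive partial transpose under the cut $j$. We do not require operators to be normalized. For a unit vector $\psi$ put
\begin{equation}
\rho_v=v[\psi]+\frac{1-v}{d^3}\I,\qquad t^*(\psi)=\min\{t\ge0:\ [\psi]+t\I\text{ is biseparable}\}.
\end{equation}
Then $\rho_v$ is GME exactly when the visibility $v$ exceeds $v^*=1/(1+d^3t^*)$.

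Let $\lambda_0=\I$, and let $\lambda_1,\dots,\lambda_{d^2-1}$ be orthogonal Hermitian generators of $\mathfrak{su}(d)$ of equal norm, the Pauli matrices if $d=2$. The correlation tensor of $\rho$ has the entries $T_{lmn}=\tr(\rho\,\lambda_l\otimes\lambda_m\otimes\lambda_n)$. With all displayed indices nonzero, we write $T^{(1)}=(T_{l00})$, similarly $T^{(2)}$ and $T^{(3)}$, and $T^{(12)}=(T_{lm0})$.

Theorem 1 of \cite{JZ} states that a tri-qubit state is GME if the $3\times9$ matrix $(T_{l,mn})$ has trace norm above $\sqrt3$. This is not correct. The vector $(|000\rangle+|101\rangle)/\sqrt2$ is a product under the cut $2$. Its nonzero three-body correlations are $T_{zzz}=T_{xzx}=1$ and $T_{yzy}=-1$, so the trace norm is $3$, which is the biseparable bound found in \cite{dVH}. Theorem 2 of \cite{JZ} contains the same statement as the case $d=2$.

Let $s_1\ge s_2\ge\cdots$ be the Schmidt coefficients of a vector $\phi$ under the cut $j$. In orthonormal operator bases that include the identity, the $j$-th unfolding of the correlation tensor of $[\phi]$ has the singular values $s_is_l$. For $2\le k\le d$, the block of the $k$ leading Schmidt levels therefore has trace norm $(s_1+\dots+s_k)^2$. We subtract the weight of these levels and define, for $0<\kappa\le1$,
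\begin{equation}
c_j(\phi)=\Big(\sum_{i\le k}s_i\Big)^2-\sum_{i\le k}s_i^2,\qquad \|\phi\|_{(j)}^2=\|\phi\|^2+\kappa\,c_j(\phi).
\end{equation}
Let $\mathcal W_j$ be the set of operators $W=P\otimes Q-[\Omega]$, where $\Omega=\sum_{i\le k}u_i\otimes w_i$. Here $\{u_i\}$ and $\{w_i\}$ are orthonormal systems on the two sides of the cut $j$, and $P,Q$ project onto their spans.

\begin{lem}\label{lem:1}
(a) $\|\phi\|_{(j)}^2=\max_{W\in\mathcal W_j}\langle\phi|\I-\kappa W|\phi\rangle$, and $\|\cdot\|_{(j)}$ is a norm.

(b) If $R\ge0$ and $[\phi]+R$ has positive partial transpose under the cut $j$, then $c_j(\phi)\le\tr(\Pi R)$ for some projector $\Pi$ of rank $k^2-1$.
\end{lem}
\begin{proof}
The Schmidt coefficients of $(P\otimes Q)\phi$ satisfy $s_i'\le s_i$, and $|\langle\Omega|\phi\rangle|\le\sum_{i\le k}s_i'$. Hence
\[
-\langle\phi|W|\phi\rangle\le\sum_{i\ne l\le k}s_i's_l'\le c_j(\phi),
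\]
with equality when $u_i,w_i$ are the leading Schmidt vectors of $\phi$. Also $W\le\Pi\le\I$ for the projector $\Pi=P\otimes Q-[\Omega]/k$. Thus $\|\cdot\|_{(j)}$ is a maximum of seminorms and dominates $\|\cdot\|$, which proves (a).

The partial transpose of $W$ in a basis containing the $w_i$ is $\sum_{i<l}[u_i\otimes w_l-u_l\otimes w_i]\ge0$. For the maximizing $W$ we get $0\le\tr W([\phi]+R)\le-c_j(\phi)+\tr(\Pi R)$, which is (b).
\end{proof}

For a unit vector $\psi$ define $\tau_{k,\kappa}(\psi)\geq0$ by
\begin{equation}\label{eq:tau}
1+\tau_{k,\kappa}(\psi)=\min_{\psi=\xi_1+\xi_2+\xi_3}\Big(\sum_j\|\xi_j\|_{(j)}\Big)^2=\min_{\psi=\sum_jp_j\psi_j}\ \sum_jp_j\|\psi_j\|_{(j)}^2,
\end{equation}
where $(p_j)$ runs over probability vectors. The two minima agree by the Cauchy--Schwarz inequality. The quantity is local unitary invariant. It is a convex minimum over $2d^3$ complex variables, and the objective requires three singular value decompositions. For $k=d$ and $\kappa=1$ it is a gauge of the kind studied in \cite{Reg}.

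The case $\tau=\tau_{2,1/2}$ is of special importance. Write $N_j(\phi)=s_1s_2$ for the cut $j$, and put $\chi_j=\psi_j-\psi$. Since $\sum_jp_j\chi_j=0$, we have
\begin{equation}\label{eq:tau2}
\tau(\psi)=\min_{\psi=\sum_jp_j\psi_j}\ \sum_jp_j\big(\|\chi_j\|^2+N_j(\psi_j)\big).
\end{equation}

\begin{thm}\label{thm:1}
Let $\rho$ be a tri-qubit state with eigenvalues $\mu_1\ge\dots\ge\mu_8$. Let $\nu[\psi]\le\rho$ with $\|\psi\|=1$ and $\nu>0$; for instance, $\nu=\mu_1$ and $\psi$ is a leading eigenvector. Then $\rho$ is GME if, for some $\kappa\in(0,1]$,
\begin{equation}\label{eq:crit2}
\nu\big(1+\tau_{2,\kappa}(\psi)\big)>\mu_1+\mu_2+\mu_3+\kappa(\mu_4+\dots+\mu_8).
\end{equation}
\end{thm}
\begin{proof}
We argue for general $d$ and $k$ until the last step. Suppose that $\rho=\sigma_1+\sigma_2+\sigma_3$ is a PPT mixture. Since $\nu[\psi]\le\rho$, there is a vector $\eta$ with $\rho\eta=\sqrt\nu\,\psi$ and $\langle\eta|\rho|\eta\rangle\le1$. Put $q_j=\langle\eta|\sigma_j|\eta\rangle$ and $\phi_j=\sigma_j\eta/\sqrt{q_j}$, with $\phi_j=0$ if $q_j=0$. Then $R_j=\sigma_j-[\phi_j]\ge0$ by the Cauchy--Schwarz inequality. Moreover $\sqrt\nu\,\psi=\sum_j\sqrt{q_j}\,\phi_j$ and $\sum_jq_j\le1$, so
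\[
\nu(1+\tau_{k,\kappa})\le\Big(\sum_j\sqrt{q_j}\,\|\phi_j\|_{(j)}\Big)^2\le\sum_j\big(\|\phi_j\|^2+\kappa c_j(\phi_j)\big).
\]
Lemma \ref{lem:1}(b) gives projectors $\Pi_j$ with $c_j(\phi_j)\le\tr(\Pi_jR_j)$. Let $E$ project onto the span of the $\phi_j$. Let $F$ project onto the span of the $\phi_j$ and of the ranges of the $\Pi_j$. Then $\|\phi_j\|^2\le\tr(E\sigma_j)$ and $\|\phi_j\|^2+c_j(\phi_j)\le\tr(F\sigma_j)$. Therefore
\begin{equation}\label{eq:EF}
\nu(1+\tau_{k,\kappa})\le(1-\kappa)\tr(E\rho)+\kappa\tr(F\rho).
\end{equation}
By Ky Fan's maximum principle $\tr(E\rho)\le\mu_1+\mu_2+\mu_3$. For qubits $\tr(F\rho)\le\mu_1+\dots+\mu_8$, so (\ref{eq:crit2}) fails.
\end{proof}

The minimization can be avoided for qubits. For a unit vector $\psi$ define
\begin{equation}\label{eq:omega}
c=\min_j\sqrt{1-\|T^{(j)}\|^2},\qquad \omega^2=1-\sum_j\|T^{(j)}\|^2+2\,(T^{(1)})^{T}T^{(12)}T^{(2)}.
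\end{equation}
The proof below identifies $\omega\geq0$ with the norm of the gradient of Cayley's hyperdeterminant. This cubic covariant was used to classify tri-qubit states in \cite{Bor}, and its norm is, up to normalization, the W measure of \cite{Sza}.

\begin{thm}\label{thm:2}
Every pure tri-qubit state satisfies
\begin{equation}\label{eq:closed}
\tau_{2,\kappa}\ge\frac{\kappa(c-\kappa)}{1-\kappa c}\quad(0<\kappa<1),\qquad\qquad\frac13\,\omega\le\tau\le\frac32\,\omega .
\end{equation}
\end{thm}
\begin{proof}
(1) Take the $W\in\mathcal W_j$ given by the Schmidt vectors of $\psi$. On the span of $u_1\otimes w_1$ and $u_2\otimes w_2$, the operator $L=\I-\kappa W>0$ acts as $\left(\begin{smallmatrix}1&\kappa\\ \kappa&1\end{smallmatrix}\right)$. Since $2s_1s_2=\sqrt{1-\|T^{(j)}\|^2}\ge c$, every vector $\xi$ satisfies
\[
|\langle\psi|\xi\rangle|^2\le\langle\psi|L^{-1}|\psi\rangle\langle\xi|L|\xi\rangle\le\frac{1-\kappa c}{1-\kappa^2}\,\|\xi\|_{(j)}^2 .
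\]
Applying this to $1=\sum_j\langle\psi|\xi_j\rangle$ gives the first inequality.

(2) Choose local bases in which $|000\rangle$ is a product vector closest to $\psi$. Then \cite{CHS}
\[
\psi=g|000\rangle+a_1|011\rangle+a_2|101\rangle+a_3|110\rangle+f|111\rangle,\qquad g,a_j\ge0,
\]
and the maximal product overlap obeys $g^2\ge4/9$ \cite{CXZ}. Let $M$ be the $2\times4$ coefficient matrix of $\psi$ under any cut, $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $J=\epsilon\otimes\epsilon$. The hyperdeterminant $\Det=-\det(MJM^T)$ does not depend on the cut, and
\begin{equation}\label{eq:grad}
C(\psi):=\tfrac12\nabla\Det=\epsilon MJK(M)J,\qquad K(M)=M^T\epsilon M .
\end{equation}
In the above bases, $C(\psi)$ has the entry $gf^2+2a_1a_2a_3$ at $000$, $g^2f$ at $111$, $2ga_2a_3$ at $011$ and $-gfa_1$ at $100$. The other entries follow by permutation. With $A=\sum_{i<l}a_i^2a_l^2$ we get
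\[
\|C(\psi)\|^2=|gf^2+2a_1a_2a_3|^2+g^2|f|^2(1-|f|^2)+4g^2A.
\]
Substitution in (\ref{eq:omega}) shows that both $\omega^2$ and $4\|C(\psi)\|^2$ equal
\[
4g^2|f|^2+16g^2A+16a_1^2a_2^2a_3^2+16ga_1a_2a_3\operatorname{Re}f^2 .
\]
Both are local unitary invariant, so $\omega=2\|C(\psi)\|$ in all bases.

(3) Put $s=a_1+a_2+a_3$ and $p_j=a_j/s$, with any $p_j$ if $s=0$. Take $\psi_1=g|000\rangle+f|111\rangle+s|011\rangle$, and define $\psi_2,\psi_3$ by permutation. Then $N_j(\psi_j)=g|f|$, so $\tau\le g|f|+2e$ with $e=\sum_{i<l}a_ia_l$. Using $e^2\le3A$ and $g^2\le1-|f|^2$, we obtain
\[
\tau^2\le4\big(g^2|f|^2+\tfrac43e^2\big)\le\frac{4\|C(\psi)\|^2}{g^2}\le\frac94\,\omega^2 .
\]

(4) Fix a cut $j$ and a vector $\chi$ with coefficient matrix $X$. Put $x=\|\chi\|$ and $\phi=\psi+\chi$. Let $C'$ be the derivative of $C$ at $\psi$. Since $K$ is quadratic, (\ref{eq:grad}) gives
\[
C(\psi)+C'\chi=\epsilon\big[MJ\big(K(M+X)-K(X)\big)+XJK(M)\big]J .
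\]
The operator norm of $K$ at any $2\times4$ matrix is the product of its two singular values. Hence
\[
\|C(\psi)+C'\chi\|\le N_j(\phi)+\tfrac12x^2+xN_j(\psi).
\]
We claim that $xN_j(\psi)\le x^2+\frac12N_j(\phi)$. This is clear if $x\ge N_j(\psi)$. Otherwise $x<s_1s_2\le\min(s_2,\frac12)$. The Schmidt coefficients of $\phi$ differ from $s_1,s_2$ by amounts $x_1,x_2\geq0$ with $x_1^2+x_2^2\le x^2$, by Mirsky's inequality. So $N_j(\phi)\ge(s_1-x_1)(s_2-x_2)\ge N_j(\psi)-x$, and the claim follows. Thus
\[
\|C(\psi)+C'\chi\|\le\tfrac32\big(\|\chi\|^2+N_j(\psi+\chi)\big).
\]
Average this over an optimal decomposition in (\ref{eq:tau2}). The linear terms cancel, and $\omega/2\le3\tau/2$.
\end{proof}

{\bf Remark 1.} Thms. \ref{thm:1} and \ref{thm:2} show that a tri-qubit state is GME if its leading eigenvector satisfies
\[
\mu_1\omega>3(\mu_2+\mu_3)+\tfrac32(\mu_4+\dots+\mu_8).
\]
Together with Thm. \ref{thm:4} below, this gives $\frac{2}{27}\omega\le t^*\le\frac32\omega$ for every pure tri-qubit state. For $\psi\propto|000\rangle+\varepsilon|011\rangle+\varepsilon|101\rangle$ the threshold is therefore of order $\varepsilon^2$, although each bipartite threshold is of order $\varepsilon$. So $t^*$ is not comparable to the smallest bipartite threshold.

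\textit{\textbf{Example 1.}} For $\psi=(|000\rangle+|111\rangle)/\sqrt2$ we have $c=1$, hence $\tau_{2,\kappa}\ge\kappa$. Letting $\kappa\to1$ in Thm. \ref{thm:1} shows that $[\psi]+t\I$ is GME for $t<1/6$, that is, for $v>3/7$. This is the exact threshold \cite{GS}. The range stated in \cite{JZ} is $v>\sqrt6/4\approx0.612$.

\textit{\textbf{Example 2.}} For $\psi=(|001\rangle+|010\rangle+|100\rangle)/\sqrt3$ we have $c=2\sqrt2/3$, so $\tau_{2,2/3}>0.495$. Local filters preserve biseparability. Apply $\operatorname{diag}(1,\sqrt{3/5})$ to each qubit of $[\psi]+t\I$. Up to a common factor the eigenvalues become
\[
1+t,\quad \tfrac53t,\quad t,\quad t,\quad \tfrac35t,\quad \tfrac35t,\quad \tfrac35t,\quad \tfrac9{25}t,
\]
and the first belongs to $\psi$. Condition (\ref{eq:crit2}) holds when $0.495(1+t)\ge\frac{358}{75}t$, in particular for $v\ge0.52$. The values in \cite{JZ} and \cite{OSD} are $0.5314$ and $0.556$. The exact threshold of this state is $0.479$ \cite{JMG}.

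\section{GME for $d\otimes d\otimes d$ quantum states}
The right side of (\ref{eq:crit2}) does not have to grow with the dimension. For $k=2$, twelve eigenvalues suffice for all $d$. We set $\mu_i=0$ for $i>d^3$.

\begin{thm}\label{thm:3}
Let $\rho$ be a $d\otimes d\otimes d$ state with eigenvalues $\mu_1\ge\mu_2\ge\cdots$, and let $\nu[\psi]\le\rho$ with $\|\psi\|=1$ and $\nu>0$. Then $\rho$ is GME if, for some $2\le k\le d$ and $\kappa\in(0,1]$,
\begin{equation}\label{eq:crit}
\nu\big(1+\tau_{k,\kappa}(\psi)\big)>\mu_1+\mu_2+\mu_3+\kappa\sum_{i=4}^{3k^2}\mu_i .
\end{equation}
In fact $\rho$ is then not a PPT mixture.
\end{thm}
\begin{proof}
In (\ref{eq:EF}), $E$ has rank at most $3$ and $F$ has rank at most $3+3(k^2-1)=3k^2$. Now apply Ky Fan's principle to both traces.
\end{proof}

{\bf Remark 2.} Let $\eta$ be a unit vector, and let $\gamma_k(\eta)$ be the maximum of $1-s_2^2-\dots-s_k^2$ over the three cuts. Let $y_i$ be the Schmidt coefficients of $\xi$ under the cut $j$. For $\kappa=1$, von Neumann's trace inequality gives
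\[
|\langle\eta|\xi\rangle|\le s_1(y_1+\dots+y_k)+\sum_{i>k}s_iy_i\le\sqrt{\gamma_k(\eta)}\,\|\xi\|_{(j)} .
\]
Consequently
\begin{equation}\label{eq:gamma}
1+\tau_{k,1}(\psi)\ge|\langle\eta|\psi\rangle|^2/\gamma_k(\eta).
\end{equation}
Take $\sqrt\nu\,\psi=\rho\eta/\sqrt{\langle\eta|\rho|\eta\rangle}$ in Thm. \ref{thm:3}. It follows that $\rho$ is GME whenever
\[
\langle\eta|\rho|\eta\rangle>\gamma_k(\eta)\,(\mu_1+\dots+\mu_{3k^2}).
\]
For $k=d$ this is the fidelity criterion \cite{Bou}, with the full trace replaced by $3d^2$ of the $d^3$ eigenvalues. The use of one bipartite witness for each cut goes back to \cite{HS,Lan,Xu}, and the use of a dominant eigenvector to the quasi-pure approximation \cite{MB}.

We come to the converse. It relies on two bipartite results, valid in all finite dimensions. First, $[\phi]+t\I$ is separable if and only if $t\ge s_1s_2$ \cite{VT}. Second, $\I+Y$ is separable if $Y$ is Hermitian and $\|Y\|_2\le1$ \cite{GB}.

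\begin{thm}\label{thm:4}
For every $d$ and every pure state $\psi$ of a $d\otimes d\otimes d$ system,
\begin{equation}
\frac{2}{13}\,\tau(\psi)\le t^*(\psi)\le\tau(\psi).
\end{equation}
Thus Thm. \ref{thm:3} detects $\rho_v$ for $v>(1+\frac2{13}d^3\tau)^{-1}$, and $\rho_v$ is biseparable for $v\le(1+d^3\tau)^{-1}$.
\end{thm}
\begin{proof}
The eigenvalues of $[\psi]+t\I$ are $1+t,t,\dots,t$. For $k=2$ and $\kappa=\frac12$, condition (\ref{eq:crit}) holds as soon as $(1+t)\tau>2t+\frac92t$. This gives the lower bound.

Take an optimal decomposition in (\ref{eq:tau2}). Since $\sum_jp_j[\psi_j]=[\psi]+\sum_jp_j[\chi_j]$, we have
\[
[\psi]+\tau\I=\sum_jp_j\big([\psi_j]+N_j(\psi_j)\I\big)+\sum_jp_j\big(\|\chi_j\|^2\I-[\chi_j]\big).
\]
The $j$-th term of each sum is separable under the cut $j$, by \cite{VT} and \cite{GB} respectively.
\end{proof}

{\bf Remark 3.} The lower bound holds for PPT mixtures as well. Hence the semidefinite program of \cite{JMG} is also optimal up to the factor $13/2$ on noisy pure states, in every dimension. That program detects every state detected by Thm. \ref{thm:3}, but it has of order $d^6$ variables and by itself certifies no biseparability. For the GHZ state $t^*=\tau/3$, so the constant $2/13$ cannot be raised above $1/3$.

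\textit{\textbf{Example 3.}} Let the three one-party marginals of $\psi$ be maximally mixed. Then $\tau_{d,1}\ge d-1$ by (\ref{eq:gamma}), and Thm. \ref{thm:3} detects $\rho_v$ for
\begin{equation}\label{eq:flat}
v>\frac{3d-1}{d^3-d^2+3d-1}=\frac{3+o(1)}{d^2}.
\end{equation}
For the qudit GHZ state one may first project each party onto two levels. Example 1 then gives $v>3/(d^2+3)$, as in \cite{HMGH}. For $d=3$ this is $v>0.25$, compared with $v>0.31$ stated in \cite{JZ}.

\textit{\textbf{Example 4.}} The qutrit state $(|001\rangle+|010\rangle+|100\rangle+|112\rangle+|121\rangle+|211\rangle)/\sqrt6$ has $s_2^2=1/3$ under every cut, so $\tau_{2,1}\ge1/2$. Thm. \ref{thm:3} detects $\rho_v$ for $v>7/16=0.4375$. The fidelity witness needs $v>25/52\approx0.481$, and the value reported in \cite{Xie} is $0.8046$.

\textit{\textbf{Example 5.}} Let $\psi=(|000\rangle+\varphi)/\sqrt2$, where $\varphi$ is any state on the levels $1,\dots,d-1$ with maximally mixed marginals on these levels. Under each cut $s_1=1/\sqrt2$ and $s_2=\dots=s_d=1/\sqrt{2(d-1)}$. Let $W_j$ be the average of the $d-1$ elements of $\mathcal W_j$, with $k=2$, that pair the first Schmidt level with another one. Put $L_j=\I-\frac12W_j\geq0$. The vector
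\[
\eta=L_j\psi=\psi+\tfrac12\big(s_2|000\rangle+s_1\varphi/\sqrt{d-1}\big)
\]
does not depend on $j$, and $\|\psi_j\|_{(j)}^2\ge\langle\psi_j|L_j|\psi_j\rangle\ge2\operatorname{Re}\langle\eta|\psi_j\rangle-\langle\eta|\psi\rangle$. Averaging gives $\tau\ge\langle\eta|\psi\rangle-1=s_1s_2$, and $\psi_j=\psi$ attains this value. By Thm. \ref{thm:4}, $v^*$ has the exact order $d^{-5/2}$ for all these states.

We now show that the earlier norm criteria cannot reach such visibilities, however their parameters are chosen. The group $O(d^2-1)^3$ acts linearly on Hermitian operators by rotating the generators of each party and fixing $\lambda_0$.

\begin{thm}\label{thm:5}
Let $f$ be a convex function on the Hermitian operators of trace one that is invariant under $O(d^2-1)^3$. Suppose that $f\le f_0$ on all biseparable states. Then $f(\rho_v)\le f_0$ for every pure state $\psi$ and all $0\le v\le1/(\sqrt2d+7)$.
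\end{thm}
\begin{proof}
The set $\mathcal K=\{X:f(X)\le f_0\}$ is convex and invariant. Put $\mathcal L=\mathcal K-\I/d^3$, a convex set containing $0$. For a nonempty $S\subseteq\{1,2,3\}$, let $\Delta_S(X)$ be the part of the Bloch expansion of $X$ with nonzero indices exactly on $S$. Multiplying the generators of party $j$ by $\epsilon_j=\pm1$ multiplies $\Delta_S$ by $\prod_{j\in S}\epsilon_j$. Averaging over the signs for which this product is fixed shows that $\pm\Delta_S(X)\in\mathcal L$ for all $X\in\mathcal K$.

For the six sets with $|S|\le2$ we have $\Delta_S([\psi])\in\mathcal L$. Indeed, replacing a party outside $S$ by $\I/d$ gives a biseparable state with the same $\Delta_S$. For $S=\{1,2,3\}$ use the Schmidt decomposition under the cut $1$:
\[
[\psi]=\sum_is_i^2[u_i\otimes w_i]+\frac12\sum_{i<l}s_is_l\,(X_{il}\otimes X_{il}'-Y_{il}\otimes Y_{il}').
\]
Here $X_{il},Y_{il}$ and $X'_{il},Y'_{il}$ are Pauli operators on the levels $i,l$ of the two sides. The first sum is a biseparable state. Each of $X_{il},Y_{il}$ is traceless with Hilbert--Schmidt norm $\sqrt2$. It is therefore $r=\sqrt{2d/(d-1)}$ times a rotated copy of $[u_1]-\I/d$. Each of $X'_{il},Y'_{il}$ is a difference of two states. So $\Delta_S(X_{il}\otimes X_{il}')$ and $-\Delta_S(Y_{il}\otimes Y_{il}')$ lie in $2r\mathcal L$.

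Since $\sum_{i<l}s_is_l\le(d-1)/2$, we obtain $[\psi]-\I/d^3\in(7+r(d-1))\mathcal L$. Finally $r(d-1)\le\sqrt2d$.
\end{proof}

{\bf Remark 4.} Thm. \ref{thm:5} covers the Frobenius, Ky Fan and trace norm criteria of \cite{dVH,Li} and the realignment criteria of \cite{Xie}. It also covers all witnesses of \cite{OSD} at once, and with them all fidelity witnesses. To see this, let $f(\rho)$ be the maximum of $\tr(X\rho)$ over the Hermitian $X$ whose operator Schmidt coefficients are at most $1$ under every cut. For $d\ge8$ the bound (\ref{eq:flat}) is below $1/(\sqrt2d+7)$. The gain is of order at least $d$ in Example 3 and at least $d^{3/2}$ in Example 5.

\section{GME for random $d\otimes d\otimes d$ quantum states}
For almost all states of large dimension, Thm. \ref{thm:3} loses no constant factor at all.

\begin{thm}\label{thm:6}
Let $\psi$ be a Haar-random pure state of a $d\otimes d\otimes d$ system. Then $d^2v^*(\psi)\to3$ in probability as $d\to\infty$. The same limit holds for the visibility above which Thm. \ref{thm:3}, with $k=d$ and $\kappa=1$, detects $\rho_v$.
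\end{thm}

The main work is to construct a biseparable decomposition, and we need a way to absorb its errors. For Hermitian $Y$, let $|Y|_j$ be the least $\varepsilon\geq0$ such that both $\varepsilon\I\pm Y$ are separable under the cut $j$. For a unit vector $a$ of party $j$ put $Y_a=\langle a|Y|a\rangle$, an operator on the other two parties. For uniformly random $a$, the formula $\E_a[a]\otimes[a]=(\I+\mathrm{swap})/(d(d+1))$ gives
\begin{equation}\label{eq:twirl}
Y+\I\otimes\tr_jY=d(d+1)\,\E_a\,[a]\otimes Y_a .
\end{equation}

\begin{lem}\label{lem:2}
(a) $|Y|_j\le\|Y\|_2$, and $|Y|_j\le\|Y\|$ if $Y$ acts on one side of the cut $j$ only.

(b) $|QYQ|_j\le\|Q\|^2|Y|_j$ if $Q$ is Hermitian and acts on one side of the cut $j$ only.

(c) $|Y|_j\le3d\,\big(\E_a\|Y_a\|^2\big)^{1/2}$.
\end{lem}
\begin{proof}
Part (a) follows from \cite{GB} and the definition. For (b), add the separable operator $\varepsilon(\|Q\|^2\I-Q^2)$ to $Q(\varepsilon\I\pm Y)Q$.

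By the separation theorem, $|Y|_j$ is the supremum of $|\tr WY|$ over the Hermitian $W$ of trace one with $W_a\ge0$ for all $a$. The marginal of such a $W$ on party $j$ is a state, so $\E_a(\tr W_a)^2\le2/(d(d+1))$. Also $\tr_jW\ge0$ has trace one, and $\tr_jY=d\,\E_aY_a$. By (\ref{eq:twirl}),
\[
|\tr WY|\le d(d+1)\,\E_a\big(\tr W_a\,\|Y_a\|\big)+d\,\E_a\|Y_a\|\le\big(\sqrt{2d(d+1)}+d\big)\big(\E_a\|Y_a\|^2\big)^{1/2}.\qedhere
\]
\end{proof}

Call a $d\times d$ matrix $G$ {\it Ginibre} if its entries are independent centered complex Gaussians of variance $1/d$. Let $G_1,\dots,G_d$ be independent Ginibre matrices, and put
\[
\Psi=\frac1d\sum_{l=1}^d|l\rangle\otimes|G_l\rangle,\qquad |G\rangle=\sum_{m,n}G_{mn}|mn\rangle .
\]
Then $\psi=\Psi/\|\Psi\|$ is Haar-random. Let $\rho_j$ be the one-party marginals of $[\Psi]$. We use the following standard facts.

(F1) \cite[Ch. 6]{AS} In probability, $\|\Psi\|\to1$ and $\|d\rho_j-\I\|\to0$. Each moment of $\|G\|$ is bounded uniformly in $d$. For every polynomial $h$ we have $\frac1d\tr h(GG^\dag)\to\int h\,d\pi$ in probability, and hence in every $L^p$ with $p<\infty$. Here $\pi$ is the Marchenko--Pastur law, with support $[0,4]$ and mean $1$.

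(F2) \cite[Thm. I]{Tro} If $Z_1,\dots,Z_n$ are independent copies of a random $d^2\times d^2$ matrix $Z$, then $\E\|\frac1n\sum_iZ_i-\E Z\|^2\le C_0(\log d)^2n^{-1}\E\|Z\|^2$ with an absolute constant $C_0$.

\begin{proof}[Proof of Theorem \ref{thm:6}]
By (\ref{eq:gamma}) and (F1), $\tau_{d,1}\ge(1-o(1))d$. Condition (\ref{eq:crit}) for $[\psi]+t\I$ holds when $(1+t)\tau_{d,1}>(3d^2-1)t$, hence for $t\le(1-o(1))/(3d)$. It remains to prove that $t^*\le(1+o(1))/(3d)$ in probability.

Write $Y\approx_jY'$ if $|Y-Y'|_j\to0$ in probability. Write $Y\approx Y'$ if $Y-Y'$ is a sum of a bounded number of such errors, possibly for different $j$. If $Y$ is biseparable and $Y\approx Y'$, then $Y'+o(1)\I$ is biseparable. Put $P_j=d\,\I_j\otimes\tr_j[\Psi]$. By (\ref{eq:twirl}), $d[\Psi]+P_j$ is separable under the cut $j$. We shall construct a separable operator that nearly completes $P_1+P_2+P_3$ to the identity.

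(1) {\it A separable operator.} Fix $\delta\in(0,1)$. For a large fixed integer $N$, let $h(x)$ be the multiple of $(4-x)^{2N}$ with $\int h\,d\pi=1$. Since $0$ is in the support of $\pi$, we can choose $N$ so that $b:=1-\int xh\,d\pi\ge1-\delta$. Put
\[
B(G)=h(GG^\dag)\otimes h(G^T\bar G)\ge0,\qquad H(G,X)=\partial_z\partial_{\bar z}B(G+zX)\big|_{z=0}.
\]
For $g\in\mathbb C^d$ let $G(g)=\sum_l\bar g_lG_l$. Take $g$ complex Gaussian with covariance $\I/d$, independent of $\Psi$. The operator
\[
S=d\,\E_g\,[g]\otimes B(G(g))=\I\otimes\E_gB(G(g))+Y,\qquad Y=\E_g\,(d[g]-\I)\otimes B(G(g)),
\]
is separable under the cut $1$. A centered complex Gaussian $\zeta$ of variance $1/d$ satisfies
\begin{equation}\label{eq:ibp}
d\,\E(d|\zeta|^2-1)F(\zeta)=\E\,\partial_\zeta\partial_{\bar\zeta}F(\zeta)
\end{equation}
for polynomials $F$ in $\zeta,\bar\zeta$. Taking $\zeta=g_1$ gives $d\langle1|Y|1\rangle=\E_gH(G(g),G_1)$.

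(2) {\it Averaging.} Let $F(G,X)$ be $B(G)$ or $H(G,X)$, and let $G$ be a Ginibre matrix independent of $\Psi$. We claim that
\begin{equation}\label{eq:avg}
\E\,\big\|\E_gF(G(g),G_1)-\E_GF(G,G_1)\big\|^2\to0 .
\end{equation}
Let $u$ be the normalized projection of $g$ onto $|1\rangle^\perp$. Then $\|g-u\|\to0$ in every $L^p$ with $p<\infty$. Given $g$, the difference $G(g)-G(u)$ is $\|g-u\|$ times a Ginibre matrix. Since $F$ is a fixed polynomial expression, (F1) and H\"older's inequality allow us to replace $g$ by $u$.

Next, $\E_uF(G(u),G_1)$ is the mean of $\frac1{d-1}\sum_iF(G(u_i),G_1)$ over Haar-random orthonormal bases $(u_i)$ of $|1\rangle^\perp$. For each fixed basis, the $G(u_i)$ are independent Ginibre matrices, independent of $G_1$. Now (\ref{eq:avg}) follows from (F2), applied conditionally on $G_1$, and Jensen's inequality.

(3) {\it The Ginibre means.} For unitaries $U,V$ we have $B(UGV^T)=(U\otimes V)B(G)(U\otimes V)^\dag$. By Schur's lemma $\E_GB(G)$ is a multiple of $\I$, and the factor tends to $1$ by (F1). The mean $\hat H(X)=\E_GH(G,X)$ is a linear function of $[X]=|X\rangle\langle X|$ that commutes with conjugation by $U\otimes V$. It is also symmetric under the exchange of the two parties. Hence there are real numbers $\alpha,\beta,\gamma$, depending on $d$, with
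\begin{equation}\label{eq:H}
\hat H(X)=\frac\alpha d\,[X]+\beta\,(XX^\dag\otimes\I+\I\otimes X^T\bar X)+\frac\gamma d\,\|X\|_2^2\,\I .
\end{equation}
The operator $\hat H(\I)$ is bounded by (F1), so $\alpha$ and $2\beta+\gamma$ are bounded.

To find $\beta$, put $M=GG^\dag$ and let $E_{mn}$ be the matrix units. Apply (\ref{eq:ibp}) to each entry $G_{1n}$ and sum over $n$:
\[
\Big(\frac\alpha d+d\beta\Big)E_{11}\otimes\I+(\beta+\gamma)\I=\sum_n\hat H(E_{1n})=d^2\,\E\,(M_{11}-1)B(G).
\]
Take the trace against $(E_{11}-\I/d)\otimes\I$, and use the invariance of $M$ under unitary conjugation. With $\langle\cdot\rangle=\frac1d\tr$, the result is
\[
\beta+\frac\alpha{d^2}=\frac{d^2}{d^2-1}\,\E\Big[\big(\langle Mh(M)\rangle-\langle M\rangle\langle h(M)\rangle\big)\langle h(M)\rangle\Big]\longrightarrow-b .
\]
So $\beta\to-b$, and $\gamma$ is bounded.

For $X=G_1$, the right side of (\ref{eq:H}) equals $d\langle1|Y'|1\rangle$, where
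\[
Y'=\alpha[\Psi]+\beta(P_2+P_3)+\gamma\,\rho_1\otimes\I .
\]
The law of $\Psi$ is invariant under unitaries on party $1$, and $Y,Y'$ are covariant. Thus (\ref{eq:avg}) gives $d^2\,\E\,\E_a\|(Y-Y')_a\|^2\to0$, and $Y\approx_1Y'$ by Lemma \ref{lem:2}(c). The same lemma shows that $|P_2|_1$ and $|P_3|_1$ are bounded in probability. Since $\|\rho_1\|\to0$, Lemma \ref{lem:2}(a) now gives
\begin{equation}\label{eq:S}
S\approx_1\I-b(P_2+P_3)+\alpha[\Psi].
\end{equation}

(4) {\it Removing $P_1$.} The operator $Q=\I-P_1$ acts on the parties $2,3$ only, so $QSQ$ is separable under the cut $1$. The nonzero eigenvalues of $P_1$ are those of $d\rho_1$, and $Q\Psi=(\I-d\rho_1)\Psi$. By (F1) and Lemma \ref{lem:2}(a), $\|Q\|$ is bounded in probability, $Q^2\approx Q$ and $Q[\Psi]Q\approx0$.

We claim that $QP_2Q\approx P_2-[\Psi]$. Define $V_jX=\sqrt d\,X_j\Psi$, where $X_j$ is the $d\times d$ matrix $X$ acting on party $j$. With the Hilbert--Schmidt inner product, $V_jV_j^\dag=P_j$ and $V_j\iota=\Psi$ for the unit vector $\iota=\I/\sqrt d$. Write $\Psi=\frac1d\sum_l|K_l\rangle\otimes|l\rangle$, where the $K_l$ are again independent Ginibre matrices. Then
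\[
\langle X|V_1^\dag V_2|X'\rangle=\frac1d\sum_l\tr\big(K_l^\dag X^\dag K_lX'^T\big).
\]
This is an average of independent forms with norms at most $\|K_l\|^2$ and mean $\langle X|\iota\rangle\langle\iota|X'\rangle$. By (F2), $V_1^\dag V_2=[\iota]+\Gamma$ with $\|\Gamma\|\to0$ in probability. Hence
\[
P_1P_2=[\Psi]+V_1\Gamma V_2^\dag,\qquad P_1P_2P_1=[\Psi]+V_1\Gamma'V_1^\dag,
\]
where also $\|\Gamma'\|\to0$. For a unit vector $a$ of party $3$ and $i=1,2$,
\[
\|\langle a|V_i\|^2=\|\langle a|P_i|a\rangle\|=\|K(a)\|^2/d,\qquad K(a)=\sum_l\bar a_lK_l .
\]
By (F1), $\E_a\|K(a)\|^4$ is bounded in probability. So Lemma \ref{lem:2}(c) for the cut $3$ absorbs the terms with $\Gamma$ and $\Gamma'$, which proves the claim. In the same way $QP_3Q\approx P_3-[\Psi]$. With (\ref{eq:S}) and Lemma \ref{lem:2}(b), we arrive at
\[
QSQ\approx\I-P_1-b(P_2+P_3)+2b[\Psi].
\]

(5) {\it Conclusion.} Add the separable operators $d[\Psi]+P_1$, $b(d[\Psi]+P_2)$ and $b(d[\Psi]+P_3)$. It follows that
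\[
(1+o(1))\,\I+\big((1+2b)d+2b\big)[\Psi]
\]
is biseparable. Thus $t^*\le(1+o(1))/((3-2\delta)d)$ in probability. As $\delta$ is arbitrary, $d\,t^*\to1/3$ and $d^2v^*\to3$.
\end{proof}

\section{GME for multipartite quantum states}
Consider $n\geq2$ parties of arbitrary finite dimensions, each at least $2$. There are $m=2^{n-1}-1$ bipartitions. Define biseparability, $t^*$, $\tau_{k,\kappa}$ and $\tau=\tau_{2,1/2}$ as before, with $j$ running over all bipartitions and $k$ at most the smallest local dimension.

\begin{thm}\label{thm:7}
An $n$-partite state $\rho$ with $\nu[\psi]\le\rho$, $\|\psi\|=1$ and $\nu>0$ is GME if
\[
\nu\big(1+\tau_{k,\kappa}(\psi)\big)>\sum_{i=1}^m\mu_i+\kappa\sum_{i=m+1}^{mk^2}\mu_i .
\]
Moreover, every pure $n$-partite state satisfies $\frac{2}{5m-2}\,\tau\le t^*\le\tau$.
\end{thm}
\begin{proof}
Lemma \ref{lem:1} concerns a single bipartition, and the derivation of (\ref{eq:EF}) holds for any number of summands. Now $E$ has rank at most $m$ and $F$ has rank at most $mk^2$, which gives the criterion. For $k=2$ and $\kappa=\frac12$, it detects $[\psi]+t\I$ when $(1+t)\tau>(m-1+\frac32m)t$. The decomposition in the proof of Thm. \ref{thm:4}, summed over all bipartitions, gives $t^*\le\tau$.
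\end{proof}

\section{Conclusions}
We have obtained a GME criterion together with a converse. One convex quantity fixes the white-noise threshold of every pure state, up to a factor that depends only on the number of parties. For three qubits it is equivalent, within absolute constants, to an explicit expression in the one- and two-body correlation tensors. For random states of three qudits the criterion attains the true critical visibility $(3+o(1))/d^2$, while rotation-invariant convex criteria need a visibility of order $1/d$. The best constants in Thms. \ref{thm:2}, \ref{thm:4} and \ref{thm:7} remain open, as does a converse for general mixed states.

\end{document}
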